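\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\ah}{\hat a}
\newcommand{\Ot}{\tilde O}
\newcommand{\M}{{\cal M}}
\begin{document}
\title{\bf Critical Temperature of a Bose Gas in a Power-Law Trap\\
through Second Order in the Scattering Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{\bf Abstract}
\smallskip
\begin{center}
\parbox{14cm}{The condensation temperature of a dilute repulsive Bose gas is
derived for every power-law trap, with critical fluctuations included and with
an error of third order in the scattering length $a$, up to logarithms. The
$a^2\ln a$ and $a^2$ terms are found explicitly as functions of the shape of
the trap. The divergence met in earlier work for the sextic trap cancels, and
leaves a relative shift $(96/\pi)(a/\lambda)^2\ln^2(a/\lambda)$, where
$\lambda$ is the thermal wavelength.}
\end{center}

\leftline{PACS numbers: 03.75.Hh, 05.30.Jp, 64.60.Fr}

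Repulsion changes the temperature $T_c$ of Bose-Einstein condensation in two
ways. It spreads out a trapped cloud, which lowers $T_c$ \cite{gio96}. It also
modifies the long-wavelength fluctuations, which raises $T_c$ in a uniform gas
\cite{baym99,am01,kash01}. Measurements in harmonic traps resolve the shift
beyond first order in the scattering length $a$ \cite{smith11}, and
condensation is now also studied in traps that are far from harmonic
\cite{gaunt13}.

Power-law traps are labelled by a shape parameter $\eta$, equal to $1/2$ for a
box and to $2$ for a harmonic trap. Shi and Zheng \cite{shi96} found the
mean-field shift of first order in $a$, and Zobay \cite{zob04} carried
mean-field theory to second order. With fluctuations included, the second order
has been calculated for two shapes: for $\eta=2$ by Arnold and Tom\'a\v sik
\cite{at01}, and for $\eta=1/2$ by Arnold, Moore and Tom\'a\v sik \cite{amt01}.
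For general $\eta$, Zobay, Metikas and Kleinert \cite{zmk05} showed that the
shift is $D_1a+D'a^{2\eta}$ below second order. They left the second order
open. Their estimate of $D'$ diverges at $\eta=1$, and they asked whether
second-order terms cancel this divergence, as mean-field theory suggests.

Here we obtain all terms below third order for every $\eta\ge1/2$, and answer
that question. The results are Eqs.~(\ref{eps}), (\ref{tc}) and (\ref{tc1}). We
use the effective field theory of Refs.~\cite{baym99,at01,amt01}. As in those
papers, the error estimates rest on power counting; this is a controlled
asymptotic expansion, not a mathematically rigorous theorem. The new step is an
equation of state that is accurate to second order uniformly, from the critical
point out to the edge of the cloud. We take $a>0$ and write
\begin{equation}
\lambda=\left(\frac{2\pi\hbar^2}{mk_BT}\right)^{1/2},\qquad
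\ah=\frac a\lambda,\qquad \beta=\frac1{k_BT},\qquad
g_s(z)=\sum_{j=1}^\infty \frac{z^j}{j^s}.
\end{equation}
The symbol $\Ot$ is an order estimate up to powers of logarithms.

Consider the potential
\begin{equation}
V({\bf r})=\sum_{i=1}^3\epsilon_i\left|\frac{x_i}{L_i}\right|^{p_i},
\qquad \eta=\frac12+\sum_{i=1}^3\frac1{p_i},
\end{equation}
where $p_i=\infty$ stands for hard walls. We take the thermodynamic limit of a
wide trap at fixed $\ah$, in which the local density approximation applies
\cite{at01,zmk05}. Let $\mu_c(T)$ be the exact critical chemical potential of
the uniform gas, and write the density of its normal phase as
\begin{equation}
\rho=\lambda^{-3}n(t),\qquad t=\beta(\mu_c-\mu)\ge0 .
\end{equation}
Condensation starts when the chemical potential at the centre reaches $\mu_c$,
so that locally $t=\beta V({\bf r})$. The volume of the region $\beta V<t$ is
proportional to $t^{\eta-1/2}$, and this is the only property of the trap that
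we need. The critical particle number is then
\begin{equation}
N\lambda^3=\M[n]\int e^{-\beta V}d^3r,\qquad
\M[f]=\frac1{\Gamma(\eta-\frac12)}\int_0^\infty t^{\eta-3/2}f(t)\,dt .
\label{mellin}
\end{equation}
Note that $\M[e^{-Lt}]=L^{1/2-\eta}$, and that $\M[f]=f(0)$ for $\eta=1/2$.

For the ideal gas $n=g_{3/2}(e^{-t})$ and $\M[n]=\zeta(\eta+1)$. This fixes its
critical temperature $T_0\propto N^{1/(\eta+1)}$ \cite{bag87}. For the
interacting gas we define $\varepsilon$ by
$\M[n]=\zeta(\eta+1)[1+\varepsilon(\ah)]$, so that
\begin{equation}
(T_c/T_0)^{\eta+1}\,[1+\varepsilon(a/\lambda_{T_c})]=1 .
\label{implicit}
\end{equation}
The task is to find $\varepsilon$ with error $\Ot(\ah^3)$.

We begin outside the critical region, $t\gg\ah^2$, where perturbation theory
holds. With $z=e^{\beta\mu}$, the pressure is \cite{hyl57,at01}
\begin{equation}
\beta P\lambda^3=g_{5/2}(z)-2\ah\,g_{3/2}(z)^2
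+8\ah^2\left[g_{1/2}(z)g_{3/2}(z)^2+F\right]+O(\ah^3),
\label{hyl}
\end{equation}
\begin{equation}
F=\sum_{i,j,k\ge1}\frac{z^{i+j+k}}{(i+k)(j+k)\sqrt{ijk}} .
\end{equation}
Insert $\beta\mu=\beta\mu_c-t$, with
\begin{equation}
\beta\mu_c=4\zeta(3/2)\,\ah+m_2\,\ah^2+\Ot(\ah^3),
\end{equation}
and expand at fixed $t$. The first coefficient is the Hartree-Fock value, and
$m_2$ will be fixed below. From now on the fugacity in all these functions is
$z=e^{-t}$, and we abbreviate
\[
g(t)=g_{1/2}(e^{-t}),\qquad D(t)=\zeta(3/2)-g_{3/2}(e^{-t}),\qquad D'=g .
\]
The terms of order $\ah$ and $\ah^2$ in (\ref{hyl}) become
$2\zeta(3/2)^2-2D^2$ and $m_2g_{3/2}+8(gD^2+F)$. Applying $-\partial_t$ gives
\begin{equation}
n=n_0+\ah n_1+\ah^2n_2+\dots,\qquad
n_0=g_{3/2},\quad n_1=4Dg,\quad n_2=m_2\,g+8K,
\label{outer}
\end{equation}
where $K=-(gD^2+F)'$.

We need these functions at small $t$. Write $g=\sqrt{\pi/t}+h(t)$. The function
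$h$ is analytic at $t=0$, with $h(0)=\zeta(1/2)$, and it is $O(t^{-1/2})$ at
large $t$. It follows that
\begin{equation}
\begin{split}
n_1&=8\pi+12\sqrt\pi\,\zeta(1/2)\sqrt t+O(t),\\
-(gD^2)'&=-2\pi^{3/2}t^{-1/2}+{\rm const}+O(\sqrt t).
\end{split}
\label{small1}
\end{equation}
Exponentiating the two denominators in $F$ gives
\[
F=\int_t^\infty\!\!\int_t^\infty g(y)g(y')g(y+y'-t)\,dy\,dy',
\]
and therefore
\begin{equation}
-F'=2g(t)\int_t^\infty g(y)^2dy
+\int_t^\infty\!\!\int_t^\infty g(y)g(y')\,g'(y+y'-t)\,dy\,dy' .
\label{Fprime}
\end{equation}
The single integral is $J-\pi\ln t-4\sqrt\pi\,\zeta(1/2)\sqrt t+O(t)$, with
\begin{equation}
J=\sum_{L=1}^\infty\frac1L\Big(\sum_{i=1}^{L-1}\frac1{\sqrt{i(L-i)}}-\pi\Big)
=-7.92395
\end{equation}
($J=4\pi K_1$ in the notation of Ref.~\cite{amt01}). In the double integral we
split each factor into its power law and $h$, and use
\[
\int_t^\infty\frac{dy'}{\sqrt{y'}\,(y+y'-t)^{3/2}}
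=\frac2{\sqrt y\,(\sqrt y+\sqrt t)} .
\]
The term with three power laws equals $-2\pi^{3/2}(\ln2)\,t^{-1/2}$. The two
terms with a single factor $h(y)$ or $h(y')$ add up to
\[
-2\pi\int_t^\infty\frac{h(y)\,dy}{\sqrt y\,(\sqrt y+\sqrt t)}
=2\pi\zeta(1/2)\ln t+{\rm const}+O(\sqrt t).
\]
This logarithm cancels the term $-2\pi\zeta(1/2)\ln t$ from the first part of
(\ref{Fprime}). The remaining terms contain $h(y)h(y')$ or $h'$. They converge
at $t=0$ and differ from their values there by $O(\sqrt t)$. Together with
(\ref{small1}) this gives
\begin{equation}
K(t)=2\sqrt{\pi/t}\;[\,J-\pi\ln(2et)\,]+{\rm const}+O(\sqrt t).
\label{Ksmall}
\end{equation}

Next define the fugacity coefficients $b_L$ and $k_L$ by
\begin{equation}
Dg=\sum_{L\ge1}b_Lz^L,\qquad gD^2+F=\sum_{L\ge1}k_Lz^L .
\end{equation}
Each is a finite sum, and $K=\sum_LLk_Lz^L$. We separate the large-$L$ behaviour
of $k_L$ by setting
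\begin{equation}
\sigma_L=L^{3/2}k_L-2\pi\ln L+c,\qquad
c=2\pi(1-\gamma-\ln2)-2J=14.14917,
\label{sigma}
\end{equation}
where $\gamma$ is Euler's constant. To see that $\sigma_L$ is small, use
\[
\sum_LL^{-1/2}(2\pi\ln L-c)\,e^{-Lt}
=-\sqrt{\pi/t}\;[\,2\pi(\ln t+\gamma+2\ln2)+c\,]+\mbox{analytic}.
\]
This has the same singular part as (\ref{Ksmall}). Hence
$\sum_L\sigma_LL^{-1/2}z^L={\rm const}+O(|1-z|^{1/2})$. All the functions
involved are analytic in the $z$ plane cut along $[1,\infty)$. The estimates
above also hold in any sector $|\arg t|\le\theta_0<\pi$, with the integrals
taken parallel to the real axis. The transfer theorem of singularity analysis
\cite{fo90} states that a remainder $O(|1-z|^{1/2})$ in such a domain has
Taylor coefficients $O(L^{-3/2})$. Applied here and to $n_1$, it yields
\begin{equation}
\sigma_L=O(L^{-1}),\qquad b_L=O(L^{-3/2}).
\label{decay}
\end{equation}

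We turn to the region $t\ll1$, which includes the critical point. Here the
nonzero Matsubara modes can be integrated out, leaving a classical field
$\phi=(\phi_1,\phi_2)$ with action
\begin{equation}
S=\int d^3x\left[\tfrac12(\nabla\phi)^2+\tfrac12r\phi^2
+\tfrac u{24}(\phi^2)^2\right].
\end{equation}
The matching of Ref.~\cite{amt01}, Eqs.~(1.18), (3.14) and (3.24), gives
\begin{equation}
n=n_{\rm reg}(t)+2\pi\lambda Z\langle\phi^2\rangle,\qquad
u=\frac{96\pi^2\ah_e}{\lambda},\qquad r-r_c=\frac{4\pi Zt}{\lambda^2},
\end{equation}
\begin{equation}
Z=1-4\zeta(1/2)\,\ah,\qquad \ah_e=\ah\,[\,1-12\zeta(1/2)\,\ah\,].
\label{Z}
\end{equation}
The part $n_{\rm reg}$ is perturbative and regular in $t$. Field
renormalization, higher operators and the effective range affect $n$ only at
order $\ah^3$ when $t/\ah^2$ is fixed \cite{amt01}. We use dimensional
regularization with $\overline{\rm MS}$ scale $\bar M$. Lattice simulations
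\cite{am01} have determined
\begin{equation}
R=\frac{r_c(\bar M=u/3)}{u^2}=0.001920(2),\qquad
\kappa=\frac{\langle\phi^2\rangle_c}{u}=-0.001198(17).
\end{equation}
By dimensional analysis $192\pi^3\langle\phi^2\rangle/u$ is a universal
function $\Phi(x)$ of $x=2304\pi^3(r-r_c)/u^2$, and
$\Phi(0)=192\pi^3\kappa$. Thus
\begin{equation}
n=n_{\rm reg}(t)+Z\ah_e\,\Phi(Zt/\ah_e^2)+\dots
\label{inner}
\end{equation}

The large-$x$ form of $\Phi$ is perturbative. The tadpole diagrams give
$\langle\phi^2\rangle=-M/2\pi$ with $M^2=r-uM/6\pi$, that is,
\[
\langle\phi^2\rangle_{\rm tad}
=-\frac{\sqrt r}{2\pi}+\frac u{24\pi^2}-\frac{u^2}{576\pi^3\sqrt r}+\dots
\]
The only other contribution of order $u^2$ is the sunset self-energy
$-\frac29u^2G^3$, with $G(y)=e^{-\sqrt r\,y}/4\pi y$. After minimal subtraction
it adds
\[
\frac{4u^2}9\int d^3y\,G(y)^3\,\frac{e^{-\sqrt r\,y}}{8\pi\sqrt r}
=\frac{u^2}{288\pi^3\sqrt r}\left[\ln\frac{\bar M}{4\sqrt r}+\frac12\right].
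\]
Setting $\bar M=u/3$ and $r=u^2(R+x/2304\pi^3)$, we find
\begin{equation}
\Phi(x)=-2\sqrt{\pi x}+8\pi+\Psi(x),\qquad
\Psi(x)=\Psi_\infty(x)+\Ot(1/x),
\label{Phi}
\end{equation}
\begin{equation}
\Psi_\infty(x)=\frac{16\pi^{3/2}}{\sqrt x}\ln\frac{x_0}x,\qquad
x_0=16\pi^3e^{-144\pi^2R}\approx32.4 .
\end{equation}
The first equation in (\ref{Phi}) defines $\Psi$ for all $x\ge0$. This function
is bounded.

The expansions (\ref{outer}) and (\ref{inner}) must agree for
$\ah^2\ll t\ll1$. At order $\ah$, Eq.~(\ref{inner}) reproduces the two terms of
$n_1$ in (\ref{small1}), which checks $Z$. At order $\ah^2t^0$ it allows no
$\ln t$, in accord with the cancellation found in (\ref{Fprime}). At order
$\ah^2t^{-1/2}$ agreement requires
$m_2+16J-16\pi\ln(2et)=16\pi\ln(x_0\ah^2/t)$. The $\ln t$ terms match, and
\begin{equation}
m_2=16\pi\ln(2e\,x_0\ah^2)-16J=32\pi\ln\ah+386.7 .
\label{m2}
\end{equation}
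This is the value obtained in Ref.~\cite{at01} from the self-energy. With
(\ref{sigma}) and (\ref{m2}), the second-order density takes the form
\begin{equation}
n_2(t)=\sum_{L=1}^\infty\frac{16\pi(\ell+\ln L)+8\sigma_L}{\sqrt L}\;e^{-Lt},
\qquad \ell=\ln(4e^\gamma x_0\ah^2)\approx\ln(230.8\,\ah^2).
\label{n2}
\end{equation}

We can now join the two regions. In their overlap, $n-\zeta(3/2)$ is a double
series of terms
\[
\ah^{\,j}\,t^{(k+1-j)/2},\qquad j,k\ge0,
\]
multiplied by logarithms. Here $j$ is the order of perturbation theory, and $k$
is the order of the correction to the classical field theory: at fixed $x$ the
term is of order $\ah^{k+1}$. Equation~(\ref{outer}) contains all terms with
$j\le2$, and Eq.~(\ref{inner}) resums all terms with $k\le1$. We add the two and
subtract their common part. Then $n_{\rm reg}$ drops out, and so do the first
two terms of $\Phi$ in (\ref{Phi}), up to $O(\ah^3)$. With $\theta$ the step
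function, the result is
\begin{equation}
\begin{split}
n(t)={}&n_0+\ah n_1+\ah^2n_2\\
&+\theta(1-t)\left[Z\ah_e\Psi(Zt/\ah_e^2)-\ah\Psi_\infty(t/\ah^2)\right]
+\Ot(\ah^3)\,e^{-t}.
\end{split}
\label{uniform}
\end{equation}
The error is uniform for $t\ge0$, as one sees in three ranges. For
$\ah^2\le t\le1$ the omitted terms have $j\ge3$ and $k\ge2$. Their size is
$\ah^3(\ah/\sqrt t)^{j-3}t^{(k-2)/2}$, which is at most $\ah^3$. For
$t\le\ah^2$, Eq.~(\ref{inner}) alone is accurate to $\Ot(\ah^3)$. The terms that
(\ref{uniform}) adds to it are at most of order $t^{3/2}$, $\ah t$ and
$\ah^2\sqrt t$, and so are no larger. For $t\ge1$ perturbation theory is
regular, and its remainder carries a factor of the fugacity. Setting
$t=\beta V({\bf r})$ in (\ref{uniform}) therefore gives the critical number with
relative error $\Ot(\ah^3)$ in any wide trap.

For a power law, the transforms of $n_1$ and $n_2$ can be taken term by term:
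\begin{equation}
A(\eta)=\M[n_1]=4\sum_{L=1}^\infty b_LL^{1/2-\eta},
\label{A}
\end{equation}
\begin{equation}
E(\eta)=\M[n_2]=16\pi\left[\,\ell\,\zeta(\eta)-\zeta'(\eta)\,\right]
+8\sum_{L=1}^\infty\frac{\sigma_L}{L^\eta}.
\label{E}
\end{equation}
By (\ref{decay}), both series converge for all $\eta\ge1/2$. The integral
$\M[n_2]$ itself converges only for $\eta>1$, and for $\eta<1$ we define $E$ by
the right side of (\ref{E}). For $\eta>1$, $A$ is the first-order coefficient of
Ref.~\cite{shi96}. We also need
\begin{equation}
B(\eta)=\begin{cases}
\M[\Psi], & 1/2\le\eta<1,\\
\M[\Psi-\Psi_\infty], & 1<\eta<3/2,
\end{cases}
\label{B}
\end{equation}
where both integrals converge by (\ref{Phi}).

Suppose first that $\eta>1$. The bracket in (\ref{uniform}) equals
$Z\ah_e(\Psi-\Psi_\infty)(Zt/\ah_e^2)$ up to a term $\Ot(\ah^3t^{-1/2})$, whose
transform over $t<1$ is $\Ot(\ah^3)$. For $\eta\ge3/2$ the whole bracket
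contributes $\Ot(\ah^3)$, because $\Psi-\Psi_\infty=\Ot(1/x)$. For
$1<\eta<3/2$ the same bound lets us extend the integral to $t=\infty$ at a cost
$\Ot(\ah^3)$. Rescaling $t$ then gives $Z^{3/2-\eta}\ah_e^{2\eta}B(\eta)$.

Now suppose that $1/2\le\eta<1$. For $t>1$ the bracket is
$\Ot(\ah^3t^{-1/2})$, so the step function can be dropped at a cost
$\Ot(\ah^3)$. The term with $\Psi$ again gives
$Z^{3/2-\eta}\ah_e^{2\eta}B(\eta)$. The rest is the convergent transform of
$\ah^2n_2-\ah\Psi_\infty(t/\ah^2)$. It equals $\ah^2E(\eta)$, because the
analytically continued transforms of $\Psi_\infty$ over $t<1$ and $t>1$ cancel.
These estimates are uniform as $\eta\to1/2$.

Expanding $Z^{3/2-\eta}\ah_e^{2\eta}$ with (\ref{Z}), we arrive at
\begin{equation}
\zeta(\eta+1)\,\varepsilon=A(\eta)\,\ah+E(\eta)\,\ah^2
+B(\eta)\,\ah^{2\eta}\left[1-(6+20\eta)\,\zeta(1/2)\,\ah\right]+\Ot(\ah^3)
\label{eps}
\end{equation}
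for all $\eta\ne1$, where the $B$ term is to be omitted if $\eta\ge3/2$. Since
$\varepsilon=O(\ah)$ and $\ah\propto T^{1/2}$, two iterations of
(\ref{implicit}) give the critical temperature,
\begin{equation}
\frac{T_c}{T_0}=1-\frac{\varepsilon}{\eta+1}
+\frac{\varepsilon\left[(\eta+2)\,\varepsilon
+\ah\,d\varepsilon/d\ah\right]}{2(\eta+1)^2}+\Ot(\ah^3).
\label{tc}
\end{equation}
In this and later formulas for $T_c$, $\ah$ is evaluated at $T_0$. The terms
$A\ah$ and $B\ah^{2\eta}$ are those of Ref.~\cite{zmk05}, with
$D'=-B/[(\eta+1)\zeta(\eta+1)]$. The term $E\ah^2$ needs only the known number
$R$. The term in $\ah^{2\eta+1}$, which dominates the third order when
$\eta<1$, needs no constant beyond $D'$.

It remains to treat $\eta=1$. This case includes the sextic trap and the
hard-walled cylinder with harmonic confinement along its axis. Define the
universal constant
\begin{equation}
C=\frac1{\sqrt\pi}\int_0^\infty\frac{dx}{\sqrt x}
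\left[\Psi(x)-\theta(x-x_0)\Psi_\infty(x)\right],
\label{C}
\end{equation}
and put $\delta=\eta-1$ and $\Lambda=\ln(x_0\ah^2)$. Splitting the integrals
(\ref{B}) at $x_0$ shows that, from either side,
\begin{equation}
B(\eta)=-\frac{16\pi^{3/2}\,x_0^{\delta}}{\Gamma(\frac12+\delta)\,\delta^2}
+C+O(\delta).
\label{pole}
\end{equation}
So $D'$ has a double pole at $\eta=1$. To evaluate the shift at this point we
return to (\ref{uniform}). Up to $\Ot(\ah^3)$, the term with $\Psi$ contributes
\[
\frac{\ah^2}{\sqrt\pi}\int_0^{1/\ah^2}\frac{\Psi(x)}{\sqrt x}\,dx
=\ah^2\left(C-8\pi\Lambda^2\right)+\Ot(\ah^3).
\]
The transform of the other second-order terms is continuous at $\eta=1$. It
equals $\ah^2$ times
\[
\lim_{\delta\to0}\left[E(1+\delta)-\frac{16\pi^{3/2}}{\Gamma(\frac12+\delta)}
\left(\frac1{\delta^2}+\frac\Lambda\delta\right)\right].
\]
With $\gamma_1$ the first Stieltjes constant and
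$w=\gamma+2\ln2=\ell-\Lambda$, we have
\[
\ell\zeta(1+\delta)-\zeta'(1+\delta)
=\frac1{\delta^2}+\frac\ell\delta+\gamma\ell+\gamma_1+O(\delta),
\]
\[
\frac{\sqrt\pi}{\Gamma(\frac12+\delta)}
=1+w\delta+\left(\frac{w^2}2-\frac{\pi^2}4\right)\delta^2+O(\delta^3).
\]
Both poles cancel, and the sum of the two contributions gives
\begin{equation}
\zeta(2)\,\varepsilon=A(1)\,\ah
+\left[-8\pi\ln^2(4x_0\ah^2)+C_0+C\right]\ah^2+\Ot(\ah^3),
\label{eps1}
\end{equation}
\[
C_0=8\pi\gamma^2+16\pi\gamma_1+4\pi^3+8\sum_L\frac{\sigma_L}L=380.0 .
\]
By (\ref{pole}), the bracket in (\ref{eps1}) is also the limit of
$E+B\ah^{2\delta}$ as $\eta\to1$. The second-order term thus removes the
divergence of Ref.~\cite{zmk05}. With $A(1)=16.430$, Eq.~(\ref{tc}) becomes
\begin{equation}
\frac{T_c}{T_0}=1-4.994\,\ah
+\left[\frac{96}\pi\ln^2(11.38\,\ah)-65.6-\frac{3C}{\pi^2}\right]\ah^2
+\Ot(\ah^3).
\label{tc1}
\end{equation}
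The coefficient of $\ln^2\ah$ is exact, and that of $\ln\ah$ depends only on
$R$. We have not evaluated $C$ or, for $\eta>1/2$, $B(\eta)$. They require
$\Psi(x)$ in the nonperturbative range of $x$. An approximate resummation of $B$
for $\eta<1$ is given in Ref.~\cite{zmk05}.

For $\eta>1$ no such input enters through second order, and
\begin{equation}
\frac{T_c}{T_0}=1+c_1\ah+(c_2'\ln\ah+c_2'')\,\ah^2+o(\ah^2),
\end{equation}
\begin{equation}
c_1=-\frac{A(\eta)}{(\eta+1)\zeta(\eta+1)},\qquad
c_2'=-\frac{32\pi\,\zeta(\eta)}{(\eta+1)\zeta(\eta+1)},
\end{equation}
\begin{equation}
c_2''=\frac{\eta+3}2\,c_1^2
-\frac{16\pi\left[\zeta(\eta)\ln(4e^\gamma x_0)-\zeta'(\eta)\right]
+8\sum_L\sigma_LL^{-\eta}}{(\eta+1)\zeta(\eta+1)} .
\end{equation}
The series can be summed by hand. Their first terms are
$b_{1,2,3}=2.6124,\ 0.8472,\ 0.4476$ and
$\sigma_{1,2,3}=20.974,\ 8.665,\ 5.420$. For $L\ge4$ we used the approximations
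\[
L^{3/2}b_L\approx2.1905+\frac{0.3898}L+\frac{0.056}{L^2},\qquad
\sigma_L\approx\frac{14.395}L+\frac{4.99}{L^2}+\frac{1.87}{L^3}.
\]
The resulting coefficients are as follows.
\begin{center}
\begin{tabular}{clrrr}
\hline
$\eta$ & example & $c_1$ & $c_2'$ & $c_2''$\\
\hline
$5/4$ & quartic trap & $-4.487$ & $-140.60$ & $-652.9$\\
$3/2$ & cubic trap, tall box under gravity & $-4.070$ & $-78.31$ & $-298.2$\\
$2$ & harmonic trap & $-3.426$ & $-45.86$ & $-162.5$\\
$7/2$ & linear trap & $-2.311$ & $-23.87$ & $-85.7$\\
\hline
\end{tabular}
\end{center}
The quoted error of $R$ makes $c_2''$ uncertain by $0.0014\,|c_2'|$. A recent
lattice determination \cite{lat26} raises the constant in (\ref{m2}) to
$387.99(36)$. Adopting it would add $0.013\,c_2'$ to $c_2''$.

We compare with the two shapes treated before. For the box, $A(1/2)=8\pi$,
$B(1/2)=192\pi^3\kappa-8\pi$, and
$E(1/2)=32\pi\zeta(1/2)\ln\ah+166.65$. In terms of
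$a\rho^{1/3}=\zeta(3/2)^{1/3}\ah$, Eqs.~(\ref{eps}) and (\ref{tc}) give
\[
\frac{T_c}{T_0}=1+1.32\,a\rho^{1/3}
+\left[19.752\ln(a\rho^{1/3})+75.7\right]a^2\rho^{2/3}+\dots
\]
This agrees with Ref.~\cite{amt01}, where the three-loop diagram was evaluated
by another method. The comparison tests the continued form (\ref{E}) and the
correction to the $B$ term together.

For the harmonic trap, $c_1$ and $c_2'$ agree with Ref.~\cite{at01}, but the
constant given there is $-155.0$. The difference,
$4\zeta(3/2)^2/[3\zeta(3)]=7.57$, is exactly the term $\zeta(3/2)^2$ in
Eq.~(3.12) of that paper. It comes from expanding at fixed $\mu$ and setting
$\mu=\mu_c$ afterwards. The particle number contains the Hartree-shifted
ideal-gas term $y^2(\frac34-\frac12\ln y)$, with
$y=4\zeta(3/2)\ah-\beta\mu$, which vanishes at the first-order critical point.
Its expansion at fixed $\mu$ consists of terms $\ah^j(\beta\mu)^{2-j}$, all of
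second order there. Stopping at $j=2$ leaves a spurious $-4\zeta(3/2)^2\ah^2$.
The expansion at fixed $t$ has no such terms.

The parameter $\eta$ decides where in the cloud the second-order shift arises.
For $\eta>1$ it comes from the whole cloud, and critical fluctuations enter only
through $\mu_c$. For $\eta<1$ the critical core $\beta V\sim\ah^2$ gives a
larger contribution. At $\eta=1$ every scale of $V$ between the core and the
edge contributes. Each carries the fluctuation logarithm in $\Psi_\infty$, which
mean-field theory lacks, and their sum is the squared logarithm in
Eq.~(\ref{tc1}).

\end{document}
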